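# One Reduction Suffices: The Complexity of Manipulation in Premise-Based Judgment Aggregation with Simple Formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** In premise-based judgment aggregation, judges vote on propositional variables, and the collective view on compound formulas is derived from the result. Bredereck and Luo stated a P vs. NP dichotomy for manipulating this procedure: for every standard-form clause set $\mathcal C$, manipulation with conclusions from $\mathcal C$ is polynomial-time equivalent to $\mathcal C$-Sat.

We give a short proof of the dichotomy, based on a single reduction from 3-Sat. Manipulation is in P if $\mathcal C$ is Horn, dual Horn, or Krom. Otherwise it is NP-complete, for every quota and every number of judges from two upwards. The proof also shows that the original statement needs a correction: as printed, it implies P = NP. It becomes true for all $\mathcal C$ once unit clauses are allowed in the satisfiability problem, and we prove the printed version for every $\mathcal C$ for which it can hold when P ≠ NP. Finally, we give a short proof of their length-two versus length-three result for Hamming distance based manipulation.

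## 1 Introduction

Nora chairs a panel that certifies buildings. The panel votes on basic facts, and the result determines which safety requirements count as met. One requirement says that a high-rise has sprinklers or two staircases, $\neg h\lor s\lor t$. Another says that a building with gas heating and a wooden frame has a fire wall, $\neg g\lor\neg w\lor f$. Nora wonders how hard it is for a panelist to find an untruthful vote that gets her favorite requirements declared met.

At first sight this looks easy. Every requirement contains a negative literal, so rejecting all facts satisfies all requirements. However, one panelist does not control all facts. If her colleagues agree that $h$ holds and $f$ fails, then she faces the shorter clauses $s\lor t$ and $\neg g\lor\neg w$, which have no such trivial solution.

This shortening of clauses is the key to our proof. It lets one reduction handle all hard clause sets at once. It also shows that manipulation can be hard when satisfiability is trivial.

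### 1.1 Related Work

Strategic behavior in judgment aggregation goes back to Dietrich and List [7]. Endriss, Grandi, and Porello [9] proved that manipulating the premise-based majority rule is NP-hard. Baumeister et al. [2] treated uniform quota rules and introduced the problem variants studied here.

The closest work is that of Bredereck and Luo [4], who restrict the conclusions to clauses. Their Theorem 1 states that necessary manipulation with conclusions from a standard-form clause set $\mathcal C$ is equivalent to $\mathcal C$-Sat under polynomial-time Turing reductions. Their Theorem 2 states the same for exact manipulation. The hardness proof classifies the hard cases of $\mathcal C$-Sat (Lemma 5 and Appendix A), gives three reductions for different cases (Lemmas 6–8), and combines them in a case analysis. Other quotas are treated separately (Lemma 1 and Appendix B). We know of no later proof and of no earlier correction.

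Our gadgets come from their reductions: a goal clause containing a variable that the manipulator cannot change, two clauses that make two variables complementary, and padding with dummy variables, which they use in one case. Our contribution is to pad every clause and to install the goal *before* adapting the formula to $\mathcal C$. This removes both the classification and the case analysis.

The boundary we obtain is the one Schaefer [13] found for satisfiability with constants, specialized to clauses. We do not use his theorem. It is also known that a satisfying assignment for all but one clause does not make 3-Sat easier; see Burjons et al. [5] for a stronger statement. For manipulation under other aggregation rules, see [6, 11].

### 1.2 Contributions and Organization

Section 2 fixes the model. Section 3 proves the dichotomy (Theorem 1) and determines when the statement in [4] holds as printed (Theorem 2). For Nora's clauses it fails unless P = NP, so we cannot prove it verbatim. We do recover every hardness case of that dichotomy, and we classify all other standard-form clause sets as well.

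Section 4 is independent of Section 3. It reproves the main result of [4] on Hamming distance based manipulation. No proof below relies on a result of [4].

## 2 Model and Preliminaries

### 2.1 Premise-Based Judgment Aggregation

An *agenda* $\Phi$ consists of finitely many variables (the *premises*), formulas over these variables (the *conclusions*), and the negations of both. A complete and consistent *judgment set* is the set of members of $\Phi$ that are true under some assignment. We identify it with that assignment.

A *profile* $(J_1,\dots,J_n)$ lists such judgment sets for $n\ge2$ judges. For a rational quota $q\in[0,1)$, let
$$\tau=\lfloor qn\rfloor+1\in\{1,\dots,n\}.$$
The *uniform premise-based quota rule* $\mathrm{UPQR}_q$ sets a variable to 1 if and only if at least $\tau$ judges do. Its *outcome* is the judgment set of the resulting assignment.

### 2.2 Decision Variables

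Judge $n$ is the *manipulator*. She has a *desired set* $J\subseteq J_n$, which may be incomplete and may contain both premises and conclusions. An outcome is *reachable* if she can obtain it by reporting some complete and consistent judgment set in place of $J_n$.

A *decision variable* is one that exactly $\tau-1$ of the other judges accept. On such a variable the outcome copies her report. On any other variable her report has no effect. This gives the following.

**Observation 1.** *The reachable outcomes are exactly the assignments that agree with the truthful outcome on all non-decision variables.*

### 2.3 Clause Restrictions

For $i\ge1$ and $0\le j\le i$, let $\mathcal S_i^j$ be the set of clauses with $i$ literals, exactly $j$ of them negative. Write $\mathcal M_i^+=\mathcal S_i^0$ and $\mathcal M_i^-=\mathcal S_i^i$. A *standard-form clause set* is any union $\mathcal C$ of sets $\mathcal S_i^j$. Conclusions are *from* $\mathcal C$ if each is a clause in $\mathcal C$ or the negation of one. We treat this as a promise on the input.

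**Definition 1.** A clause set is *tame* if at least one of the following holds:

- each of its clauses has at most one positive literal (*Horn*);
- each of its clauses has at most one negative literal (*dual Horn*);
- each of its clauses has at most two literals (*Krom*).

Our reductions never repeat a variable within a clause, so it does not matter whether repetitions are allowed.

### 2.4 Satisfiability

$\mathcal C$-Sat asks whether a conjunction of clauses from $\mathcal C$ is satisfiable. We write
$$\mathcal C^{\mathrm u}=\mathcal C\cup\mathcal M_1^+\cup\mathcal M_1^-$$
for $\mathcal C$ together with all unit clauses. We use two classical facts:

- Satisfiability of Horn, dual Horn, and Krom formulas is in P [1, 8].
- 3-Sat, with three distinct variables in each clause, is NP-complete [10].

## 3 Basic Manipulation Problems

We consider the following two problems, in the formulation of [4].

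> **Input:** An agenda with conclusions from $\mathcal C$, a profile, a quota $q$, and a desired set $J\subseteq J_n$. Let $\alpha$ denote the truthful outcome.
>
> **Necessary**$(\mathcal C)$: Is there a reachable outcome $\gamma$ with $J\cap\alpha\subsetneq J\cap\gamma$?
>
> **Exact**$(\mathcal C)$: Is there a reachable outcome $\gamma$ with $J\subseteq\gamma$?

Their full names in [4] are UPQR-Necessary-Manipulation and UPQR-Exact-Manipulation.

### 3.1 Tractable Cases of Manipulation

**Lemma 1.** *Exact$(\mathcal C)$ reduces in polynomial time to one instance of $\mathcal C^{\mathrm u}$-Sat, and Necessary$(\mathcal C)$ to at most $|J|$ instances.*

*Proof.* Let $U$ be the set of literals on non-decision variables that are true under $\alpha$. By Observation 1, a set $Q\subseteq\Phi$ is contained in a reachable outcome if and only if $Q\cup U$ is satisfiable. This is an instance of $\mathcal C^{\mathrm u}$-Sat, since a negated clause is a conjunction of unit clauses. For Exact, test $Q=J$. For Necessary, test $Q=(J\cap\alpha)\cup\{\varphi\}$ for each $\varphi\in J\setminus\alpha$. ∎

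### 3.2 Intractable Cases of Manipulation

**Theorem 1.** *Let $\mathcal C$ be a standard-form clause set. The problems Necessary$(\mathcal C)$, Exact$(\mathcal C)$, and $\mathcal C^{\mathrm u}$-Sat are all in P if $\mathcal C$ is tame, and all NP-complete otherwise. In particular, they are equivalent under polynomial-time Turing reductions.*

The theorem rests on one reduction.

**Lemma 2.** *If a standard-form clause set $\mathcal C$ is not tame, then Necessary$(\mathcal C)$ and Exact$(\mathcal C)$ are NP-hard for every fixed $n\ge2$ and $q\in[0,1)$.*

*Proof.* Negating every variable throughout an instance turns the threshold $\tau$ into $n+1-\tau$, and it turns $\mathcal C$ into another non-tame set. So we may assume $\tau\ge2$.

Say that a clause *fits* if it becomes a member of $\mathcal C$ after adding zero or more literals on fresh variables. We call these *padding literals*.

- Since $\mathcal C$ is not Horn, $x\lor y$ fits.
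- Since $\mathcal C$ is not dual Horn, $\neg x\lor\neg y$ fits.
- Since $\mathcal C$ is not Krom, there is a sign pattern $\sigma\in\{+,-\}^3$ such that three-literal clauses with signs $\sigma$ fit.

We reduce from 3-Sat. Let $F=\bigwedge_k(a_k\lor b_k\lor c_k)$ be an instance, where $a_k,b_k,c_k$ are literals.

**Step 1: Add a switch.** With new variables $w$ and $t_k$, split the clauses in the usual way:
$$G=\bigwedge_k\,(a_k\lor b_k\lor t_k)\land(\neg t_k\lor c_k\lor\neg w).$$
Setting all $t_k$ to 1 and all other variables to 0 satisfies $G$. For $w=1$, a suitable value of $t_k$ exists exactly when $a_k\lor b_k\lor c_k$ holds. Hence:

> $(*)$ We know a satisfying assignment with $w=0$. One with $w=1$ exists if and only if $F$ is satisfiable.

**Step 2: Adjust the signs.** For each variable $x$ of $G$, add a variable $x'$ and the clauses $x\lor x'$ and $\neg x\lor\neg x'$, which force $x'=\neg x$. Every literal now has an equivalent literal of the opposite sign. Use these to rewrite each clause of $G$ with signs $\sigma$. The resulting formula $H$ still has property $(*)$, and all its clauses fit.

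**Step 3: Build the instance.** Take a new variable $v$ and the *goal* $w\lor v$, which also fits. Pad the goal and the clauses of $H$ to members of $\mathcal C$. These clauses and their negations are the conclusions. The desired set $J$ consists of the padded clauses and the complements of all padding literals.

Extend the known assignment from $(*)$ by setting $v=0$ and making all padding literals false. Call the result $\alpha$. It satisfies every member of $J$ except the padded goal. The profile is given in Table 1. The manipulator's assignment is $\alpha$ with $v$ changed to 1. Since $v$ occurs only in the goal, we have $J\subseteq J_n$, as required.

| Judgment set | $v$ | every other variable |
|---|---|---|
| $J_1,\dots,J_{\tau-1}$ | 0 | 1 |
| $J_\tau,\dots,J_{n-1}$ | 0 | 0 |
| $J_n$ | 1 | as in $\alpha$ |
| Truthful outcome | 0 | as in $\alpha$ |

*Table 1: The profile for Lemma 2.*

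The construction has linear size, since it needs only three fixed sets $\mathcal S_i^j\subseteq\mathcal C$.

**Correctness.** As $\tau\ge2$, the variable $v$ is rejected whatever the manipulator reports. All other variables are decision variables. So the truthful outcome is $\alpha$, and the reachable outcomes are the assignments with $v=0$.

Since $\alpha$ misses exactly one member of $J$, both problems ask whether some assignment with $v=0$ satisfies all of $J$. An assignment satisfies $J$ exactly when it makes all padding literals false and satisfies $H\land(w\lor v)$. With $v=0$, this is possible if and only if $H$ is satisfiable with $w=1$. By $(*)$, that holds if and only if $F$ is satisfiable. ∎

*Proof of Theorem 1.* If $\mathcal C$ is tame, then so is $\mathcal C^{\mathrm u}$. Hence $\mathcal C^{\mathrm u}$-Sat is in P, and by Lemma 1 so are both manipulation problems. Otherwise both are NP-hard by Lemma 2, and Lemma 1 passes the hardness of Exact$(\mathcal C)$ on to $\mathcal C^{\mathrm u}$-Sat. All three problems are in NP, with an assignment as the certificate. ∎

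**Remark.** Suppose $2\le\tau\le n-1$, as for majority voting with three judges. Then the other judges can fix the padding variables by voting on them unanimously as $\alpha$ does. So hardness persists when $J$ contains only conclusions.

### 3.3 Manipulation vs. Satisfiability

It remains to see when the unit clauses in Theorem 1 can be dropped. Call $\mathcal C$ *two-sided* if $\mathcal M_a^+\cup\mathcal M_b^-\subseteq\mathcal C$ for some $a,b\ge1$.

**Theorem 2.** *Let $\mathcal C$ be a standard-form clause set.*

1. *If $\mathcal C$ is tame or two-sided, then Necessary$(\mathcal C)$, Exact$(\mathcal C)$, and $\mathcal C$-Sat are equivalent under polynomial-time Turing reductions.*
2. *Otherwise, every instance of $\mathcal C$-Sat is satisfiable, while both manipulation problems are NP-complete.*

*Proof.* (1) If $\mathcal C$ is tame, all three problems are in P. Suppose $\mathcal M_a^+\cup\mathcal M_b^-\subseteq\mathcal C$. By Theorem 1, it suffices to express unit clauses with clauses from $\mathcal C$. We use a variant of the gadget in [4, Proposition 1].

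To express $\neg x$, let $Z$ consist of $x$ and $a+b-2$ fresh variables, and choose $A\subseteq Z$ with $x\in A$ and $|A|=a$. Take the all-negative clause on every $b$-subset of $Z$, and the all-positive clause on every $a$-subset other than $A$. The negative clauses say that $Z$ contains at least $a$ zeros. The positive clauses say that no $a$-subset other than $A$ consists of zeros. So the unique satisfying assignment is 0 exactly on $A$, and in particular $x=0$. The gadget has constant size, and the unit clause $x$ is expressed symmetrically.

(2) If $\mathcal C$ is not two-sided, then all its clauses contain a negative literal, or all contain a positive literal. So the all-0 or the all-1 assignment satisfies every instance. NP-completeness follows from Theorem 1. ∎

Nora's clause set $\mathcal S_3^1\cup\mathcal S_3^2$ is neither tame nor two-sided. Thus Theorems 1 and 2 of [4], asserted for all standard-form clause sets, are true if and only if P = NP. The gap lies in the proof of Lemma 4 there. It fixes the values of some variables and treats what remains as an instance of $\mathcal C$-Sat, but the shortened clauses need not belong to $\mathcal C$.

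Every clause set listed as hard in [4, Lemma 5] is two-sided and not tame, so our theorems cover all of them. They also cover hard cases missing from that list, such as $\mathcal M_1^+\cup\mathcal M_1^-\cup\mathcal S_3^1\cup\mathcal S_3^2$.

## 4 Hamming Distance Based Manipulation

The third problem has the same input as before.

> **HD**$(\mathcal C)$: Is there a reachable outcome $\gamma$ with $|J\setminus\gamma|<|J\setminus\alpha|$?

**Theorem 3** ([4, Theorems 3 and 4]). *HD$(\mathcal M_\ell^+)$ is in P for $\ell=2$ and NP-hard for every fixed $\ell\ge3$.*

### 4.1 Positive Monotone Clauses of Length Two

The reduction to good and bad formulas below follows [4]. We replace their densest-subgraph computation by Hall's theorem [12]: a bipartite graph has a matching covering one side if and only if every subset $S$ of that side has at least $|S|$ neighbors.

*Proof for $\ell=2$.* If the manipulator sincerely accepts a variable, then it occurs only positively in $J\subseteq J_n$, so she loses nothing by continuing to accept it. She therefore only needs to switch some set $T\subseteq D$ from 0 to 1, where $D$ is the set of decision variables that she sincerely rejects.

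Substitute the truthful outcome for all variables outside $D$. A desired clause $x\lor y$ contains a variable that she accepts, and hence at most one variable of $D$. So each member of $J$ becomes a constant, a single variable (a *good* member), or a conjunction of negated variables (a *bad* member). Switching $T$ gains the good members that meet $T$ and loses the bad members that meet $T$.

Join a good and a bad member if they share a variable of $D$. If $T$ is successful, then the set $S$ of gained members has fewer than $|S|$ neighbors, as all its neighbors are lost. Conversely, suppose that a set $S$ of good members has fewer than $|S|$ neighbors. Switching the variables of $S$ gains at least $S$ and loses only those neighbors.

Thus manipulation is possible if and only if no matching covers all good members. This can be tested in polynomial time. ∎

### 4.2 Positive Monotone Clauses of Length at Least Three

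We add a switch to the standard quadratic encoding of independent sets (see [3]). The idea of a switch variable that pays off only for large sets also appears in [4, Theorem 5].

*Proof for $\ell\ge3$.* We reduce from Independent Set, which is NP-hard [10]. Given a graph $(V,E)$ and $1\le k\le|V|$, consider the following function of Boolean variables $w$ and $x_i$, $i\in V$:
$$f=w\Big(\sum_{i\in V}x_i-k+1\Big)-\sum_{ij\in E}x_ix_j .$$
Let $T=\{i:x_i=1\}$ and let $e(T)$ be the number of edges inside $T$. Then $f>0$ if and only if $w=1$ and $|T|-e(T)\ge k$. An independent set of size $k$ satisfies this inequality. Conversely, if $T$ satisfies it, then deleting one endpoint of each edge inside $T$ leaves an independent set of size at least $k$. So $f$ takes a positive value exactly on yes-instances.

The identity $xy=x+y-(x\lor y)$ gives
$$f=(|V|-k+1)\,w+\sum_{i\in V}(1-\deg i)\,x_i-\sum_{i\in V}(w\lor x_i)+\sum_{ij\in E}(x_i\lor x_j).$$
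Repeating terms according to their coefficients, we write $f$ as a sum of polynomially many terms $\pm K$, where $K$ is a positive clause of length at most two. Pad each term's clause to length $\ell$ with fresh variables of its own. Since $\ell\ge3$, each receives at least one. Put the padded clause into $J$ for a term $+K$, and its negation for a term $-K$.

Take three judges and $q=1/2$. Judge 1 accepts exactly $w$ and the $x_i$. Judge 2 accepts no variable. The manipulator accepts exactly the padding variables of the terms $+K$, so $J\subseteq J_3$.

The truthful outcome is all-0, and the decision variables are $w$ and the $x_i$. Moving to any reachable outcome changes the number of satisfied members of $J$ by exactly the value of $f$ at that outcome. Hence manipulation is possible if and only if $f$ takes a positive value. ∎

## 5 Conclusion and Discussion

Table 2 summarizes the classification for the basic problems. The hardness of manipulation depends only on whether $\mathcal C$ offers two positive literals in some clause, two negative literals in some clause, and three literals in some clause.

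| Standard-form clause set $\mathcal C$ | Necessary, Exact | $\mathcal C^{\mathrm u}$-Sat | $\mathcal C$-Sat |
|---|---|---|---|
| tame | P | P | P |
| not tame, two-sided | NP-complete | NP-complete | NP-complete |
| not tame, not two-sided | NP-complete | NP-complete | always satisfiable |

*Table 2: Consequences of Theorems 1 and 2.*

The correction concerns only the last row. In particular, the conclusions of [4] for the four classes highlighted there stand. Necessary and exact manipulation are easy for Horn clauses and for positive monotone clauses. They are hard for monotone clauses and for clauses of length three. We have not revisited the results of [4] on bribery.
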